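# The Tradeoff Between Channel Diversity and Multiplexing Gain in Vector-Space Interference Alignment

Claude

*Autonomous unpublished manuscript*

*Abstract*— We determine how much channel diversity is needed for vector-space interference alignment in the $K$-user selective-fading interference channel. With single-antenna terminals and $L$ independently fading blocks of any length, the best strategy loses a fraction between $L^{-1/N}/48$ and $17L^{-1/N}$ of the $K/2$ degrees of freedom, where $N=K^2-3K+1$. This holds for all $K\ge3$ and all $L$. It closes the gap between the scheme of Cadambe and Jafar, *IEEE Trans. IT*, 2008, and the converse of Li and Özgür, *IEEE Trans. IT*, 2016. We also show that the degrees of freedom can grow linearly in $K$ only if $L$ is exponential in $K^2$. Finally, for $K\ge4$ users with $M$ antennas per terminal, we show that $N$ is replaced by $K(K-3)M^2+1$.

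## I. INTRODUCTION

Cadambe and Jafar showed that linear precoding over time or frequency slots approaches $K/2$ degrees of freedom (DoF) in the $K$-user interference channel [1]. Their scheme, and its variants in [2], [3], need a very large number $L$ of independent channel realizations: the relative gap to $K/2$ decays like $L^{-1/N}$, with $N=K^2-3K+1$. Whether another vector-space strategy can do better has been settled only for $K=3$, where Bresler and Tse found a gap of order $1/L$ [4]. For $K\ge4$, Li and Özgür [5] proved that the gap is at least of order $L^{-1/2}$, and at least of order $L^{-1/4}$ while $L$ is below roughly $2^{(K-2)(K-3)}$. To the best of our knowledge, these are the strongest general converses. They leave the exponent open for every $K\ge4$, and they do not exclude that a fixed amount of diversity gives any number of users almost half a DoF each. Other converses concern multiple-input multiple-output (MIMO) channels without symbol extension [6], [7], or one stream per user [8].¹

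*Contributions:* We show that the optimal gap equals $L^{-1/N}$ to within absolute constant factors. We further bound the total DoF by $O(\sqrt K+\sqrt{\log L})$, and we find the optimal exponent in the MIMO case.

Our argument has a parallel in the treatment of selective fading by Coronel, Gärtner, and Bölcskei [10], which builds on [11]. There, an intractable channel is replaced by an averaged "Jensen channel", and a code is judged by the Hadamard product of its Gram matrix with the channel covariance matrix. We associate such a Hadamard product, the *Jensen covariance*, with each precoder and receive filter. After a change of basis, the transmit and receive sides have the same total Jensen covariance, which obstructs alignment in the averaged channel. This property survives limits, so the fading channel may be replaced by a surrogate of our choice. The converses follow by designing surrogates whose cross links emulate the average.

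*Notation:* The superscripts $^T$ and $^H$ denote the transpose and the conjugate transpose, and $\otimes$ and $\odot$ are the Kronecker and Hadamard products. We write $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_1$ for the spectral, Frobenius, and trace norms, and $\langle\mathbf A,\mathbf B\rangle=\mathrm{Tr}(\mathbf A^H\mathbf B)$. The $T\times T$ all-ones matrix is $\mathbf 1_T$, and $\mathbb U(M)$ is the group of $M\times M$ unitary matrices. All projectors are orthogonal, and logarithms are natural.

¹ All results in this paper concern vector-space strategies. Alignment on signal levels attains $K/2$ DoF for almost all constant channels [9].

## II. CHANNEL AND SIGNAL MODEL

There are $K\ge3$ transmitter-receiver pairs, and each terminal has $M$ antennas. Transmission extends over $L$ blocks of $T$ slots, so that signals have dimension $n=LMT$. Receiver $i$ observes

$$\mathbf y_i=\sum_{j=1}^K\mathbf H_{ij}\mathbf x_j+\mathbf z_i,\qquad \mathbf H_{ij}=\mathrm{diag}\{\mathbf H_{ij}(\ell)\otimes\mathbf I_T\}_{\ell=1}^L, \tag{1}$$

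where $\mathbf z_i$ is noise and the $M\times M$ matrices $\mathbf H_{ij}(\ell)$ are known to all terminals. Any matrix with the block structure in (1) will be called a *channel matrix*. We take all fading coefficients to be independent $\mathcal{CN}(0,1/M)$ variables. The correlation matrix of a scalar subchannel across slots is then $\mathbf R=\mathbf I_L\otimes\mathbf 1_T$, and its rank $L$ is the channel diversity.

A vector-space strategy with stream numbers $\boldsymbol d=(d_1,\dots,d_K)$ consists of $n\times d_i$ precoders $\mathbf V_i$ and receive filters $\mathbf U_i$, depending arbitrarily on the channel, such that

$$\mathbf U_i^H\mathbf H_{ij}\mathbf V_j=\mathbf 0\quad(i\ne j),\qquad \det(\mathbf U_i^H\mathbf H_{ii}\mathbf V_i)\ne0. \tag{2}$$

These conditions are polynomial in the entries of $\mathbf U_i^H$, $\mathbf H_{ij}$, and $\mathbf V_j$. By Chevalley's theorem, the channels for which (2) is solvable form a constructible set. This set therefore either lies in a proper algebraic subset or contains the complement of one. In the second case it is dense and has probability one, and we call $\boldsymbol d$ *feasible*. In particular, every fading law with a joint density gives the same feasible tuples.

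The total DoF, or multiplexing gain, and its relative gap to $KM/2$ are

$$D=\max_{\boldsymbol d\text{ feasible}}\frac1{LT}\sum_{i=1}^Kd_i,\qquad \epsilon=1-\frac{2D}{KM}. \tag{3}$$

Throughout, we set

$$N=K^2-3K+1,\qquad \nu=(N-1)M^2+1,$$

so that $\nu=N$ for $M=1$.

## III. PRELIMINARIES

### A. The Jensen covariance

Let $\mathbf H$ be distributed like $\mathbf H_{ij}$. For an $n\times n$ matrix $\mathbf X$, define

$$\mathsf J(\mathbf X)=\mathbb E\{\mathbf H\mathbf X\mathbf H^H\}. \tag{4}$$

For $\mathbf X\succeq\mathbf 0$, this is the covariance that appears when Jensen's inequality is applied to $\mathbb E\log\det(\mathbf I+\mathbf H\mathbf X\mathbf H^H)$. If $\mathbf v$ lists the entries of an $M\times LT$ space-time codeword $\mathbf E$, then, up to the order of the coordinates,

$$\mathsf J(\mathbf v\mathbf v^H)=M^{-1}\,\mathbf I_M\otimes(\mathbf R^T\odot\mathbf E^H\mathbf E)^T .$$

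The Hadamard product on the right is the one in the design criterion of [10].

Partition $\mathbf X$ into $MT\times MT$ blocks $\mathbf X(\ell,m)$. The map $\mathsf J$ deletes the blocks with $\ell\ne m$. It replaces $\mathbf X(\ell,\ell)$ by $M^{-1}\mathbf I_M\otimes\mathrm{Tr}_M\mathbf X(\ell,\ell)$, where $\mathrm{Tr}_M$ is the partial trace over the antennas. Thus $\mathsf J$ is the orthogonal projection onto the algebra

$$\mathcal A=\big\{\mathrm{diag}\{\mathbf I_M\otimes\mathbf S_\ell\}_{\ell=1}^L:\ \mathbf S_\ell\in\mathbb C^{T\times T}\big\},$$

whose elements commute with all channel matrices.

The same map results if the $\mathbf H(\ell)$ in (4) are independent and Haar distributed on $\mathbb U(M)$. Hence $\mathsf J$ preserves the identity, the trace, and positive semidefiniteness, and it does not increase the trace norm.

### B. An achievable tradeoff

Consider the bipartite graph in which transmitter $j$ is joined to receiver $i$ whenever $i\ne j$. We fix the following spanning tree.

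- Transmitter 1 is the root.
- Receivers $2,\dots,K$ are attached to the root and have depth 1.
- Each transmitter $j\ge2$ is attached to one receiver $i\notin\{1,j\}$ and has depth 2.
- Receiver 1 is attached to transmitter 2 and has depth 3.

The depths sum to $3K$. Exactly $K(K-1)-(2K-1)=N$ cross links lie outside the tree. We call them *free* and number them $s=1,\dots,N$.

The next result is the monomial construction of [1], [2]. We include the proof because we need its constants and its MIMO version.

*Proposition 1:* If $M=1$ or $K\ge4$, then $\epsilon\le17L^{-1/\nu}$.

*Proof:* A strategy can be repeated in each slot of a block, so let $T=1$. Almost surely, blockwise changes of basis at the terminals turn all tree links into identity matrices. A simultaneous conjugation in each block preserves this. If $M\ge2$, we use it to make the first free link diagonal, and then to make the entries $(1,2),\dots,(1,M)$ of the second free link equal to one. In this normal form, each entry of a cross link in block $\ell$ is $0$, $1$, or one of $\nu$ parameters $x_1(\ell),\dots,x_\nu(\ell)$, with the same pattern in all blocks.

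There are $v_k=\binom{\nu+k}{\nu}$ monomials in $x$ of degree at most $k$. Let $\mathcal P_k\subseteq\mathbb C^L$ be the span of their evaluation vectors at $x(1),\dots,x(L)$. Every user transmits in $\mathcal P_k\otimes\mathbb C^M$, so all interference lies in $\mathcal P_{k+1}\otimes\mathbb C^M$. We obtain (2) with $d_i=Mv_k$ if, at each receiver, the $Mv_k$ desired vectors and the $Mv_{k+1}$ vectors spanning the interference space are linearly independent.

This is a Zariski-open condition on the parameters and the direct links. It can be met if $v_k+v_{k+1}\le L$. Indeed, take direct links $y(\ell)\mathbf I_M$. The monomials $yx^\alpha$, $|\alpha|\le k$, and $x^\alpha$, $|\alpha|\le k+1$, are linearly independent functions, so their evaluation vectors at $L$ suitable points are independent. Since almost every channel has a normal form, the strategy works on a Zariski-dense set of channels, and $\boldsymbol d$ is feasible.

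If $L\le\nu+1$, then $L^{1/\nu}\le2$ and the claim is trivial. Otherwise, take the largest $k\ge0$ with $v_k+v_{k+1}\le L$. Then $L<2v_{k+2}$, which gives

$$\epsilon\le1-\frac{v_k}{v_{k+2}}\le\frac{2\nu}{\nu+k+1},\qquad L^{1/\nu}\le\frac{2e(\nu+k+2)}{\nu}\le\frac{3e(\nu+k+1)}{\nu}.$$

Hence $\epsilon L^{1/\nu}\le6e<17$. ■

## IV. COMPUTING THE OPTIMAL TRADEOFF

### A. Passing to a surrogate channel

We would like to test feasibility on a channel of our choice. The obstacle is that the determinant condition in (2) can be lost when the channel tends to a special value. We therefore trade it for a closed condition on Jensen covariances. The change of basis that achieves this is an instance of the scaling principle of Kempf and Ness [12]; see [13], [14] for its use in rank bounds.

*Lemma 1:* Let $\boldsymbol d$ be feasible, and let $\mathbf G_{ij}$, $i\ne j$, be arbitrary channel matrices. There are projectors $\mathbf P_i,\mathbf Q_i$ of rank $d_i$ such that

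$$\mathbf Q_i\mathbf G_{ij}\mathbf P_j=\mathbf 0\quad(i\ne j), \tag{5}$$

$$\mathsf J\Big(\sum_i\mathbf P_i\Big)=\mathsf J\Big(\sum_i\mathbf Q_i\Big). \tag{6}$$

*Proof:* First fix a channel for which (2) has a solution. For invertible $\mathbf S\in\mathcal A$, put $\tilde{\mathbf V}_i=\mathbf S\mathbf V_i$ and $\tilde{\mathbf U}_i=(\mathbf S^{-1})^H\mathbf U_i$. Because $\mathbf S$ commutes with channel matrices, the products in (2) do not change. Consider

$$f(\mathbf S)=\sum_i\Big(\log\det(\tilde{\mathbf V}_i^H\tilde{\mathbf V}_i)+\log\det(\tilde{\mathbf U}_i^H\tilde{\mathbf U}_i)\Big).$$

The polar decompositions of $\tilde{\mathbf U}_i$ and $\tilde{\mathbf V}_i$ give

$$0<|\det(\mathbf U_i^H\mathbf H_{ii}\mathbf V_i)|^2\le\|\mathbf H_{ii}\|^{2d_i}\det(\tilde{\mathbf V}_i^H\tilde{\mathbf V}_i)\det(\tilde{\mathbf U}_i^H\tilde{\mathbf U}_i),$$

so $f$ is bounded below. Given $\eta>0$, choose $\mathbf S$ with $f(\mathbf S)\le\inf f+\eta$. Let $\mathbf P_i$ and $\mathbf Q_i$ project onto the ranges of $\tilde{\mathbf V}_i$ and $\tilde{\mathbf U}_i$, and set

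$$\boldsymbol\Delta=\mathsf J\Big(\sum_i(\mathbf P_i-\mathbf Q_i)\Big).$$

This is a Hermitian element of $\mathcal A$ with $\|\boldsymbol\Delta\|\le K$.

Now replace $\mathbf S$ by $e^{-t\boldsymbol\Delta/2}\mathbf S$, where $t=1/(4K)$. We have $\log\det\mathbf A\le\mathrm{Tr}(\mathbf A-\mathbf I)$ for $\mathbf A\succ\mathbf 0$, and $e^x\le1+x+x^2$ for $|x|\le1$. Applied in orthonormal bases of the two ranges, these inequalities bound the change of $f$ by

$$\sum_i\mathrm{Tr}\Big(\mathbf P_i(e^{-t\boldsymbol\Delta}-\mathbf I)+\mathbf Q_i(e^{t\boldsymbol\Delta}-\mathbf I)\Big)\le(-t+2Kt^2)\|\boldsymbol\Delta\|_F^2=-\frac{\|\boldsymbol\Delta\|_F^2}{8K}.$$

Therefore $\|\boldsymbol\Delta\|_F^2\le8K\eta$. We also have $\mathbf Q_i\mathbf H_{ij}\mathbf P_j=\mathbf 0$ for $i\ne j$.

The channels admitting a solution are dense, so we can let $\mathbf H_{ij}\to\mathbf G_{ij}$ for $i\ne j$ while $\eta\to0$. Projectors of a given rank form a compact set. Any limit point of the resulting projectors satisfies (5) and (6). ■

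### B. A design criterion for the surrogate

We take identity matrices on the tree links and unitary matrices on the free links. Such a surrogate is specified by tuples $\tau_1,\dots,\tau_L\in\mathbb U(M)^N$, where $\tau_\ell$ lists the free links in block $\ell$.

Let $w$ be a word in $N$ letters and their inverses. We denote its length by $|w|$, and write $w(\tau)$ for the matrix obtained by substituting the components of $\tau$ for the letters. The following criterion says that $\epsilon$ cannot be small if short words emulate the average in (4). Its proof tests almost invariant subspaces through their projectors, as is done for dimension expanders in [15].

*Theorem 1:* Suppose that $\tau_1,\dots,\tau_L\in\mathbb U(M)^N$, a random word $w$, and $\gamma>0$ satisfy

$$\mathbb E\,\big\|w(\tau_\ell)\mathbf X\,w(\tau_m)^H-\mathbf X\big\|_F^2\ge\gamma\|\mathbf X\|_F^2 \tag{7}$$

for all $\mathbf X\in\mathbb C^{M\times M}$ if $\ell\ne m$, and for all traceless $\mathbf X$ if $\ell=m$. Then, for every $T$,

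$$\epsilon\ge\frac{\gamma}{24\,\mathbb E|w|+3\gamma}. \tag{8}$$

*Proof:* Let $\boldsymbol d$ attain the maximum in (3). All its cyclic shifts are feasible. Running the $K$ shifted strategies in disjoint slots of blocks of length $KT$ gives every user the same number of streams and preserves the total DoF. Since (7) does not involve $T$, we may assume that $d_i=d$ for all $i$, with $n-2d=\epsilon n$.

Apply Lemma 1 to the surrogate. By (5), the range of the projector $\mathbf G_{ij}\mathbf P_j\mathbf G_{ij}^H$ lies in that of $\mathbf I-\mathbf Q_i$. Their difference is thus a projector of rank $n-2d$, and

$$\|\mathbf G_{ij}\mathbf P_j\mathbf G_{ij}^H-(\mathbf I-\mathbf Q_i)\|_1=\epsilon n\quad(i\ne j). \tag{9}$$

Attach $\mathbf P_j$ to transmitter $j$ and $\mathbf I-\mathbf Q_i$ to receiver $i$, and write $\mathbf P=\mathbf P_1$. By (9), the projector at a vertex of depth $h$ is within $h\epsilon n$ of $\mathbf P$ in trace norm.

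We first show that $\mathbf P$ is far from its Jensen covariance. By (6), the images of the $2K$ attached projectors under $\mathsf J$ sum to $K\mathbf I$. Since the depths sum to $3K$,

$$\|2K\,\mathsf J(\mathbf P)-K\mathbf I\|_1\le3K\epsilon n .$$

Together with $\|\mathsf J(\mathbf P)-\mathbf I/2\|\le1/2$, this gives $\|\mathsf J(\mathbf P)-\mathbf I/2\|_F^2\le3\epsilon n/4$. As $\|\mathbf P-\mathbf I/2\|_F^2=n/4$ and $\mathsf J$ is an orthogonal projection,

$$\|\mathbf P-\mathsf J(\mathbf P)\|_F^2\ge(1-3\epsilon)\,n/4. \tag{10}$$

Next we bound the same distance from above. Transmitters have depth at most 2 and receivers have depth at most 3. Hence (9) yields $\|\mathbf G\mathbf P\mathbf G^H-\mathbf P\|_1\le6\epsilon n$ for every free link $\mathbf G$, and the same holds for its inverse. Let $\mathbf W=\mathrm{diag}\{w(\tau_\ell)\otimes\mathbf I_T\}_{\ell=1}^L$. A difference of two projectors has spectral norm at most one, so the triangle inequality gives

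$$\|\mathbf W\mathbf P\mathbf W^H-\mathbf P\|_F^2\le\|\mathbf W\mathbf P\mathbf W^H-\mathbf P\|_1\le6\epsilon n|w|. \tag{11}$$

The left side of (11) is unchanged when $\mathbf P$ is replaced by $\mathbf P-\mathsf J(\mathbf P)$, because $\mathbf W$ commutes with $\mathsf J(\mathbf P)$. Block $(\ell,m)$ of $\mathbf P-\mathsf J(\mathbf P)$ consists of $T^2$ matrices of size $M\times M$, one for each pair of slots, and these are traceless if $\ell=m$. Summing (7) over all of them, we get

$$\gamma\|\mathbf P-\mathsf J(\mathbf P)\|_F^2\le6\epsilon n\,\mathbb E|w| .$$

Combining this with (10) proves (8). ■

### C. Optimal surrogate design

For single-antenna terminals, the $\tau_\ell$ are points of an $N$-dimensional torus. It remains to place $L$ points so that words of length about $L^{1/N}$ tell them apart.

*Theorem 2:* Let $M=1$. For all $K\ge3$, $L\ge1$, and $T\ge1$,

$$\frac1{48}\,L^{-1/N}\ \le\ 1-\frac{2D}{K}\ \le\ 17\,L^{-1/N}. \tag{12}$$

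*Proof:* The upper bound is Proposition 1. For the lower bound, set $k=2L^{1/N}$ and $q=(k-1)/(k+1)$. Let $b_s,b_s'$, $s=1,\dots,N$, be independent negative binomial variables with generating function

$$\mathbb E\,z^{b_s}=\mathbb E\,z^{b_s'}=\Big(\frac{1-q}{1-qz}\Big)^{1/N}.$$

Each has mean $q/(N(1-q))$. Let $w$ be the product over $s$ of letter $s$ raised to the power $a_s=b_s-b_s'$. Then

$$\mathbb E|w|\le\frac{2q}{1-q}=k-1 .$$

The characteristic function of $(a_1,\dots,a_N)$ is the even, positive function

$$\varphi(\boldsymbol\theta)=\prod_{s=1}^N\Big|\frac{1-q}{1-qe^{\mathrm i\theta_s}}\Big|^{2/N}.$$

By Parseval's identity, the mean of $\varphi^N$ over the torus is $((1-q)/(1+q))^N=k^{-N}$. Markov's inequality shows that the set $\{\varphi>1/2\}$ has normalized measure at most $(2/k)^N=1/L$.

Fewer than $L$ translates of this set cannot cover the torus. As in the Gilbert-Varshamov argument, we can therefore choose $\boldsymbol\theta_1,\dots,\boldsymbol\theta_L$ one at a time so that $\varphi(\boldsymbol\theta_\ell-\boldsymbol\theta_m)\le1/2$ for $\ell\ne m$. Let $\tau_\ell$ have the phases $\boldsymbol\theta_\ell$. For $\ell\ne m$,

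$$\mathbb E\,\big|w(\tau_\ell)\overline{w(\tau_m)}-1\big|^2=2-2\varphi(\boldsymbol\theta_\ell-\boldsymbol\theta_m)\ge1 .$$

For $\ell=m$ there is nothing to check, since a traceless scalar is zero. Thus (7) holds with $\gamma=1$, and (8) gives $\epsilon\ge1/(24k)$. ■

The bounds (12) also hold almost surely in the real-valued model of [5]. A real strategy is a complex strategy, and a set of real channels of positive measure is Zariski dense, so the converse applies. For $M=1$, the construction in Proposition 1 uses only real operations on a real channel and fails only on a proper algebraic subset.

*Example:* To reach a gap of at most $\epsilon_0$, diversity $L\ge(48\epsilon_0)^{-N}$ is necessary and $L\ge(17/\epsilon_0)^N$ is sufficient. Four users therefore need $L$ of order $\epsilon_0^{-5}$, compared with the lower bound of order $\epsilon_0^{-2}$ in [5]. For ten users, $N=71$. Coming within one percent of $K/2$ then requires $L\ge(100/48)^{71}>10^{22}$, however long the blocks are.

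## V. THE CASE OF MANY USERS

Theorem 2 does not say whether modest diversity suffices for a small but fixed fraction of $K/2$. To answer this, we let the $K^2$ links themselves emulate the average in (4). The argument has the form of the expander mixing lemma [16], and Weyl operators enter as in [17].

*Theorem 3:* For all $K\ge3$ and all $L$, $M$, and $T$,

$$\frac1{10}\min\big\{K,\sqrt{\log L}\big\}\ \le\ D\ \le\ M\Big(10\sqrt K+4\sqrt{\log(LM)}\Big). \tag{13}$$

*Proof:* For the lower bound, activate one antenna per terminal and $K'=\min\{K,\lfloor\frac12\sqrt{\log L}\rfloor\}$ users. If $K'\ge3$, Proposition 1 bounds their gap by $17e^{-4}<1/2$. A single user always achieves one DoF. In all cases, $D\ge\max\{1,K'/4\}\ge(K'+1)/5$, which implies the claim.

For the upper bound, let $\boldsymbol\Omega_p$, $p\in\mathbb Z_M^2$, be the Weyl operators, that is, the products of a cyclic shift and a modulation on $\mathbb C^M$. They are unitary and mutually orthogonal, and $\boldsymbol\Omega_0=\mathbf I$. They satisfy $\boldsymbol\Omega_r\boldsymbol\Omega_p\boldsymbol\Omega_r^H=\chi_p(r)\boldsymbol\Omega_p$, where $\chi_p$ is a character of $\mathbb Z_M^2$ that is nontrivial for $p\ne0$. For all $i,j$, including $i=j$, set

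$$\mathbf G_{ij}(\ell)=g_{ij}(\ell)\,\boldsymbol\Omega_{r_{ij}},$$

with all $g_{ij}(\ell)\in\{\pm1\}$ and $r_{ij}\in\mathbb Z_M^2$ independent and uniform.

For $\alpha=(\ell,m,p)$, let $\mathbf B^\alpha$ be the $K\times K$ matrix with entries $g_{ij}(\ell)g_{ij}(m)\chi_p(r_{ij})$. Call $\alpha$ *trivial* if $\ell=m$ and $p=0$, in which case $\mathbf B^\alpha=\mathbf 1_K$. For every other $\alpha$, the entries are independent, have mean zero, and have modulus one. Hoeffding's inequality then gives, for unit vectors $\mathbf x,\mathbf y$,

$$\mathbb P\big(\mathrm{Re}\,\mathbf x^H\mathbf B^\alpha\mathbf y>\lambda/2\big)\le e^{-\lambda^2/8}.$$

The unit sphere of $\mathbb C^K$ has a $1/4$-net of at most $9^{2K}$ points, and $\|\mathbf B^\alpha\|$ is at most twice the maximum of $\mathrm{Re}\,\mathbf x^H\mathbf B^\alpha\mathbf y$ over the net. For $\lambda=9\sqrt K+4\sqrt{\log(LM)}$, we have $L^2M^29^{4K}e^{-\lambda^2/8}<1$. We can thus fix a surrogate with $\|\mathbf B^\alpha\|\le\lambda$ for all nontrivial $\alpha$.

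Take the projectors of Lemma 1 for an optimal $\boldsymbol d$, and put $\sigma=\sum_id_i$. Expand

$$\mathbf P_j(\ell,m)=M^{-1/2}\sum_p\boldsymbol\Omega_p\otimes\mathbf P_j^{(\ell,m,p)},$$

and expand $\mathbf Q_i$ in the same way. In the next sum, the terms with $i\ne j$ vanish by (5), and the term with $j=i$ is at most $d_i$. Hence

$$\sigma\ge\sum_{i,j}\langle\mathbf Q_i,\mathbf G_{ij}\mathbf P_j\mathbf G_{ij}^H\rangle=\sum_\alpha\sum_{i,j}\mathbf B^\alpha(i,j)\,\langle\mathbf Q_i^\alpha,\mathbf P_j^\alpha\rangle. \tag{14}$$

The trivial components are exactly those retained by $\mathsf J$. By (6) and Jensen's inequality for the eigenvalues, they contribute

$$\Big\langle\mathsf J\Big(\sum_i\mathbf Q_i\Big),\mathsf J\Big(\sum_j\mathbf P_j\Big)\Big\rangle=\Big\|\mathsf J\Big(\sum_j\mathbf P_j\Big)\Big\|_F^2\ge\frac{\sigma^2}{n}.$$

By the Cauchy-Schwarz inequality, the contribution of the other components has modulus at most

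$$\lambda\Big(\sum_i\|\mathbf Q_i\|_F^2\Big)^{1/2}\Big(\sum_j\|\mathbf P_j\|_F^2\Big)^{1/2}=\lambda\sigma .$$

So (14) gives $\sigma/n\le1+\lambda$. Since $D=M\sigma/n$, the upper bound follows. ■

For $M=1$ and any fixed $\beta\in(0,1/2)$, Theorems 2 and 3 show that the least diversity giving $D\ge\beta K$ satisfies $\log L=\Theta(K^2)$ as $K\to\infty$. Moreover, $D$ is of order $\min\{K,\sqrt{\log L}\}$ whenever $\log L\ge K$. We do not know whether the term $\sqrt K$ in (13) is needed for smaller $L$.

## VI. THE OPTIMAL EXPONENT IN THE MIMO CASE

With multiple antennas, the free links no longer commute, and conjugate tuples cannot be told apart. We therefore separate the $\tau_\ell$ by traces of words. We use two classical facts [18], [19]. First, the ring of polynomial functions of $N$ complex $M\times M$ matrices that are invariant under simultaneous conjugation is generated by the traces of a finite set $\mathcal W$ of words without inverses. Second, for $N\ge2$ this ring has transcendence degree $(N-1)M^2+1=\nu$.

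*Theorem 4:* For $K\ge4$ and $M\ge1$, there is a constant $c(K,M)>0$ such that, for all $L$ and $T$,

$$c(K,M)\,L^{-1/\nu}\ \le\ 1-\frac{2D}{KM}\ \le\ 17\,L^{-1/\nu},\qquad \nu=K(K-3)M^2+1. \tag{15}$$

*Proof:* The upper bound is Proposition 1. For the lower bound we verify (7). All constants below depend only on $K$ and $M$.

The polynomial map $F(\tau)=(\mathrm{Tr}\,u(\tau))_{u\in\mathcal W}$ has Jacobian rank $\nu$ on a nonempty Zariski-open set. The tuples that commute only with scalar matrices form another such set. Since $\mathbb U(M)^N$ is Zariski dense, it contains a tuple $\tau^\star$ in both sets. The tangent space of $\mathbb U(M)^N$ spans the space of all tuples over $\mathbb C$. The restriction of $F$ to $\mathbb U(M)^N$ therefore has real rank at least $\nu$ at $\tau^\star$.

Write $\mathbf X=x\mathbf I+\mathbf X_0$ with $\mathbf X_0$ traceless. For tuples $\tau=(\mathbf T_s)$ and $\tau'=(\mathbf T_s')$, define

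$$A(\mathbf X)^2=\sum_{s=1}^N\|\mathbf T_s\mathbf X\mathbf T_s'^H-\mathbf X\|_F^2 .$$

At $\tau=\tau'=\tau^\star$, this seminorm vanishes exactly on scalar matrices, so $A(\mathbf X)\ge2c_0\|\mathbf X_0\|_F$ for some $c_0>0$. By continuity, there is a neighborhood of $\tau^\star$ such that, for all $\tau,\tau'$ in it,

$$A(\mathbf X)\ge c_0\big(\|\mathbf X_0\|_F-|x|/4\big). \tag{16}$$

This neighborhood contains a $\nu$-dimensional disc on which $F$ is bi-Lipschitz. A grid in the disc provides $\tau_1,\dots,\tau_L$ and $c_1>0$ with

$$\max_{u\in\mathcal W}|\mathrm{Tr}\,u(\tau_\ell)-\mathrm{Tr}\,u(\tau_m)|\ge\delta\triangleq c_1L^{-1/\nu}\quad(\ell\ne m). \tag{17}$$

Set $k=\lceil4M/\delta\rceil$. Fix $\ell\ne m$ and a word $u$ attaining the maximum in (17). Let $\xi_g$ and $\zeta_h$ be the eigenvalues of $u(\tau_\ell)$ and $u(\tau_m)$, with orthonormal eigenvectors $\mathbf e_g$ and $\mathbf f_h$. The matrix with entries $\pi_{gh}=|\mathbf e_g^H\mathbf f_h|^2$ is doubly stochastic, and

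$$\|u(\tau_\ell)^a-u(\tau_m)^a\|_F^2=\sum_{g,h}\pi_{gh}\,|\xi_g^a-\zeta_h^a|^2 .$$

By (17), every matching of the two spectra contains a pair with $|\xi_g-\zeta_h|\ge\delta/M$. By Birkhoff's theorem, these pairs have total $\pi$-weight at least one. For each of them, summing a geometric series shows that the mean of $|\xi_g^a-\zeta_h^a|^2$ over $a=0,\dots,k-1$ is at least $2-4M/(k\delta)\ge1$. Consequently,

$$\frac1k\sum_{a=0}^{k-1}\|u(\tau_\ell)^a-u(\tau_m)^a\|_F^2\ge1. \tag{18}$$

Now define

$$B(\mathbf X)^2=\sum_{u\in\mathcal W}\frac1k\sum_{a=0}^{k-1}\|u(\tau_\ell)^a\mathbf X\,u(\tau_m)^{-a}-\mathbf X\|_F^2 .$$

Keeping only the word in (18) and using the triangle inequality, we obtain $B(\mathbf X)\ge|x|-2\|\mathbf X_0\|_F$. Together with (16) for $(\tau_\ell,\tau_m)$, this yields

$$|x|\le2B(\mathbf X)+\frac{4A(\mathbf X)}{c_0},\qquad \|\mathbf X_0\|_F\le\frac{A(\mathbf X)}{c_0}+\frac{|x|}{4}.$$

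Hence $A(\mathbf X)^2+B(\mathbf X)^2\ge c_2\|\mathbf X\|_F^2$ for some $c_2>0$. For $\ell=m$ and traceless $\mathbf X$, a bound of the same form follows from (16) alone.

Finally, with probability $1/2$ let $w$ be a uniformly chosen letter. Otherwise let $w=u^a$, with $u\in\mathcal W$ and $a\in\{0,\dots,k-1\}$ uniform and independent. The left side of (7) equals

$$\frac{A(\mathbf X)^2}{2N}+\frac{B(\mathbf X)^2}{2|\mathcal W|},$$

so (7) holds with a $\gamma>0$ that does not depend on $L$. Since $\mathbb E|w|=O(L^{1/\nu})$, Theorem 1 gives the lower bound in (15). ■
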